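\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{notation}{\smallskip{\sc Notation.}\rm}{\smallskip}

\def\SG{\mathcal{SG}}
\def\T{\mathcal{T}}
\def\Z{\mathcal{Z}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\osc}{osc}

\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the trace theorem on the Sierpinski gasket]{A short proof of the trace theorem for Sobolev spaces on the Sierpinski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Li, Strichartz and Talwai described by finite differences the traces, on the bottom line of the Sierpinski gasket, of the Sobolev spaces of order $\frac{\log3}{\log5}<\sigma\leq2$. We prove their theorem directly from the definition of these spaces. One argument covers all orders, and no atomic decomposition theorem is needed. The Besov description for low orders follows by a computation on the line.
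\end{abstract}
\maketitle

\section{Introduction}
The subject of this note is the trace of Sobolev functions on the bottom line of the Sierpinski gasket $\SG$. The first result of this kind is due to A. Jonsson \cite{J}, and the general one to S. Cao, S. Li, R. S. Strichartz and P. Talwai \cite{CLST}. Our aim is a simpler proof of the latter.

We first recall the setting. Take an equilateral triangle with vertices $q_0,q_1,q_2$ and put $F_i(x)=\frac12(x+q_i)$. Then $\SG$ is the nonempty compact set with $\SG=\bigcup_{i=0}^2F_i\SG$. A number $t\in I=[0,1]$ stands for the point $(1-t)q_1+tq_2$ of the bottom line. Let $\mu$ be the normalized Hausdorff measure on $\SG$, and let $\mathcal{E}$ be the standard Dirichlet form. Jonsson proved that $\dom\mathcal{E}|_I$ is the Besov space $B^{2,2}_\alpha(I)$ with $\alpha=\frac{\log(10/3)}{\log4}$. For traces of other Dirichlet forms, see \cite{CC,HK}. Traces on the middle line of $\SG$ are found in \cite{CQ1,LS}.

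The Sobolev spaces, whose general theory goes back to \cite{S1}, are built from the Laplacian. For $u\in\dom\mathcal{E}$ and $g\in L^2(\SG)$, the equation $\Delta u=g$ means that $\mathcal{E}(u,v)=-\int gv\,d\mu$ for all $v\in\dom\mathcal{E}$ vanishing on $V_0=\{q_0,q_1,q_2\}$. Functions are complex valued, and $\|\cdot\|$ is the norm of $L^2(\SG)$. The next two definitions are those of \cite{CLST}.

\begin{definition}
Let $L^2_2(\SG)$ be the domain of $\Delta$, with norm $(\|u\|^2+\|\Delta u\|^2)^{1/2}$. For $0<\sigma<2$, let $L^2_\sigma(\SG)$ be the complex interpolation space $[L^2(\SG),L^2_2(\SG)]_{\sigma/2}$.
\end{definition}

\begin{definition}\label{defD}
Let $f\in C(I)$, $n\geq2$ and $0<k<2^n$. Writing $f_l=f(l/2^n)$, set
\[
Df(n,k)=\begin{cases}
f_k-\frac45f_{k+1}-\frac8{25}f_{k-1}+\frac3{25}f_{k+3},& k\equiv1\pmod4,\\[2pt]
f_k-\frac45f_{k-1}-\frac8{25}f_{k+1}+\frac3{25}f_{k-3},& k\equiv3\pmod4,\\[2pt]
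f_k-\frac58(f_{k-1}+f_{k+1})+\frac18(f_{k-2}+f_{k+2}),& k\text{ even}.
\end{cases}
\]
The space $\T_\sigma$ consists of the $f\in C(I)$ with
\[
\|f\|_{\T_\sigma}^2=\|f\|^2_{L^2(I)}+\sum_{n=2}^\infty\sum_{k=1}^{2^n-1}5^{\sigma n}3^{-n}|Df(n,k)|^2<\infty.
\]
\end{definition}

Put $\lambda=\frac{17+\sqrt{73}}{50}$, and define $b_1\approx0.6826$ and $b_2\approx1.0999$ by $5^{b_1}=3$ and $5^{b_2}=3/\lambda$. We will prove the two main results of \cite{CLST}, which are Theorems 1.4 and 1.3 there.

\begin{theorem}[Cao, Li, Strichartz, Talwai]\label{main}
If $b_1<\sigma\leq2$, then $L^2_\sigma(\SG)\subset C(\SG)$ and $L^2_\sigma(\SG)|_I=\T_\sigma$. The restriction map is bounded, and it has a bounded linear right inverse that does not depend on $\sigma$.
\end{theorem}

\begin{theorem}[Cao, Li, Strichartz, Talwai]\label{besov}
If $b_1<\sigma<b_2$ and $2^{2\alpha-1}=5^\sigma/3$, then $L^2_\sigma(\SG)|_I=\T_\sigma=B^{2,2}_\alpha(I)$, with equivalent norms.
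\end{theorem}

The proof in \cite{CLST} rests on the atomic decomposition of $L^2_\sigma(\SG)$ into tent functions, one of the main theorems of \cite{CQ2}. It yields the low orders. The restriction at $\sigma=2$ needs a separate summation over the tree of cells, and the remaining orders come from interpolation. The extension is estimated in one way for $\sigma<1$ and in another for $\sigma\geq1$.

We replace these steps by one device. Let $A=(1+\Delta^*\Delta)^{1/2}$. Then $L^2_\sigma(\SG)=\dom A^{\sigma/2}$ for abstract reasons, with no boundary conditions to compare. We cut functions into pieces that lie in $\dom A^2$. These have order $4$, so $\sigma=2$ is no longer an endpoint. Each half of Theorem \ref{main} then reduces to an estimate for a single piece, followed by Young's inequality. Beyond textbook facts on $\Delta$, the proof uses only basic operator theory and the interpolation of powers of a self-adjoint operator.

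Several ingredients are borrowed. Summing estimates over dyadic spectral pieces is the classical approach to trace theorems on $\mathbb{R}^n$, and Lemma \ref{LP} is a form of the $J$-method of Lions and Peetre (see \cite{BL}). From \cite{CLST} we take the interpretation of $D$ through harmonic functions and normal derivatives, its local control by $\Delta u$, and the shape of the extension map and of its corrected partial sums. We prove what we need of these below.

The note is arranged as follows. Section 2 collects the tools. Theorem \ref{main} is proved in Section 3, and Theorem \ref{besov} is deduced from it in Section 4. In Section 5, which is not needed for either theorem, we observe that the method extends Theorem \ref{main} to $\sigma<2+b_2$.

We abbreviate $L^2_\sigma(\SG)$ to $L^2_\sigma$ and always put $\rho=5^\sigma/3$. Thus $b_1<\sigma\leq2$ means $1<\rho\leq\frac{25}3$. The constants implied by $\lesssim$ and $\asymp$ may depend on $\sigma$, but not on the functions or levels involved. By Young's inequality we mean that convolution with a summable sequence is bounded on $l^2$.

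\section{The Laplacian and harmonic functions}
For $w\in\{0,1,2\}^n$, let $F_w=F_{w_1}\circ\cdots\circ F_{w_n}$. The set $F_w\SG$ is a level-$n$ cell, its vertices are the points $F_wq_i$, and $V_n$ is the set of all vertices of level-$n$ cells. The energy is normalized by
\[
\mathcal{E}(u)=\lim_{n\to\infty}\Big(\frac53\Big)^n\sum_{|w|=n}\sum_{i<j}|u(F_wq_i)-u(F_wq_j)|^2.
\]
We use the following standard facts, for which see \cite[Chapter 3]{Ki} and \cite[Chapters 1--2]{S2}. In them, $\{i,j,k\}=\{0,1,2\}$.

\smallskip
(F1) \emph{Harmonic functions.} For any values on $V_0$ there is exactly one $h$ with these values and $\Delta h=0$. It satisfies $5h(F_iq_j)=2h(q_i)+2h(q_j)+h(q_k)$. We write $h_i$ for the harmonic function equal to $1$ at $q_i$ and to $0$ at $q_j,q_k$.

(F2) \emph{Scaling.} If $|w|=n$, then $F_w$ multiplies measures by $3^{-n}$. For $u\in L^2_2$ we have $u\circ F_w\in L^2_2$ and $\Delta(u\circ F_w)=5^{-n}(\Delta u)\circ F_w$.

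(F3) \emph{Green's operator.} The restriction $\Delta_D$ of $\Delta$ to functions vanishing on $V_0$ is self-adjoint, and $G=-\Delta_D^{-1}$ has a continuous kernel. Each $u\in L^2_2$ equals $h-G\Delta u$, where $h$ is harmonic and $h=u$ on $V_0$.

(F4) \emph{Normal derivatives.} By the Gauss--Green formula, the normal derivatives of $u\in L^2_2$ are
\begin{equation}\label{normal}
\partial u(q_i)=2u(q_i)-u(q_j)-u(q_k)+\int h_i\,\Delta u\,d\mu.
\end{equation}
On a level-$n$ cell $Z=F_w\SG$ one sets $\partial_Zu(F_wq_i)=(\frac53)^n\partial(u\circ F_w)(q_i)$. This number is unchanged if $Z$ is replaced by a subcell containing $F_wq_i$. Suppose $u$ is continuous and $u\circ F_w\in L^2_2$ whenever $|w|=n$. Then $u\in L^2_2$ if and only if, at each point of $V_n\setminus V_0$, the normal derivatives in the two adjacent cells add up to $0$. This is the \emph{matching condition}.

\begin{notation}
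(a). Let $\Z_n=\{F_w\SG:w\in\{1,2\}^n\}$, the level-$n$ cells along the bottom line. For $Z\in\Z_n$, let $m_Z$ and $r_Z$ be the midpoint and the right endpoint of the dyadic interval $Z\cap I$.

(b). For a function $v$ on $\SG$ and a cell $Z=F_w\SG$, let $v^Z$ equal $v\circ F_w^{-1}$ on $Z$ and $0$ elsewhere.

(c). Write $D_nf(k/2^n)=Df(n,k)$ and $d_n(f)=(\sum_k|Df(n,k)|^2)^{1/2}$, so that
\[
\|f\|^2_{\T_\sigma}=\|f\|^2_{L^2(I)}+\sum_{n\geq2}\rho^nd_n(f)^2.
\]
For a function on $\SG$, these symbols refer to its restriction to $I$.
\end{notation}

By (F1), a harmonic function $h$ is determined by its values $a,m,b$ at $0,\frac12,1$, and these are arbitrary, since $h(q_0)=5m-2a-2b$. So for $Z\in\Z_n$ there is a unique harmonic function $P_Zf$ on $Z$ that agrees with $f$ at the endpoints and the midpoint of $Z\cap I$. We write $P$ for $P_{\SG}$. The differences measure how far the functions $P_Zf$ are from fitting together.

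\begin{lemma}\label{meaning}
Let $f\in C(I)$, $n\geq1$ and $Z\in\Z_n$.

(a). If $Z\subset Y\in\Z_{n-1}$, then $D_{n+1}f(m_Z)=(f-P_Yf)(m_Z)$.

(b). If $Z$ meets another cell $Z'\in\Z_n$ at $x$, then
\[
8\Big(\frac53\Big)^nD_{n+1}f(x)=\partial_ZP_Zf(x)+\partial_{Z'}P_{Z'}f(x).
\]
\end{lemma}
\textit{Proof.} For $h$ as above, (F1) gives $h(F_1q_0)=2m-\frac25a-\frac35b$. From (F1) and (\ref{normal}) we get
\[
h(\tfrac14)=\tfrac45m+\tfrac8{25}a-\tfrac3{25}b,\qquad \partial h(0)=4a-5m+b.
\]
Reflect and rescale these two identities, and compare with Definition \ref{defD}.\hfill$\square$\medskip

We turn to the Sobolev spaces. By (F3), $\Delta$ is a three-dimensional extension of the self-adjoint operator $\Delta_D$. Hence $\Delta$ is closed, its adjoint $\Delta^*$ is densely defined, and $\Delta^*\subset\Delta_D\subset\Delta$. As for any closed, densely defined operator, $A=(1+\Delta^*\Delta)^{1/2}$ is self-adjoint, $A\geq1$, $\dom A=\dom\Delta$ and $\|Au\|^2=\|u\|^2+\|\Delta u\|^2$; see \cite[V.3.7 and VI.2.7]{Kato}. Every self-adjoint $A\geq1$ satisfies
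\begin{equation}\label{powers}
[\dom A^s,\dom A^t]_\theta=\dom A^{(1-\theta)s+\theta t},\qquad 0\leq s<t,\quad 0<\theta<1,
\end{equation}
with equivalent norms \cite[1.18.10]{T}. In particular, $L^2_\sigma=\dom A^{\sigma/2}$ for $0<\sigma\leq2$.

\begin{definition}
Let $X=\dom A^2=\{u\in L^2_2:\Delta u\in\dom\Delta^*\}$, so that $A^2u=u+\Delta^2u$ on $X$. For $u\in X$ and $j\geq0$, let
\[
N_j(u)=\|u\|+5^{-j}\|\Delta u\|+25^{-j}\|\Delta^2u\|.
\]
\end{definition}

\begin{lemma}\label{LP}
Let $0<\sigma\leq2$.

(a). Each $u\in L^2_\sigma$ is the sum in $L^2(\SG)$ of functions $u_j\in X$, $j\geq0$, with $\sum_j5^{\sigma j}N_j(u_j)^2\lesssim\|u\|^2_{L^2_\sigma}$.

(b). If $u_j\in X$ and $\sum_j5^{\sigma j}N_j(u_j)^2<\infty$, then $u=\sum_ju_j$ belongs to $L^2_\sigma$, and $\|u\|^2_{L^2_\sigma}\lesssim\sum_j5^{\sigma j}N_j(u_j)^2$.
\end{lemma}
\textit{Proof.} Let $\Pi_i$ be the spectral projection of $A$ for $[5^i,5^{i+1})$. Then $\|A^{\sigma/2}u\|^2\asymp\sum_{i\geq0}5^{\sigma i}\|\Pi_iu\|^2$. For (a), take $u_j=\Pi_ju$. Since $\|\Delta u_j\|\leq\|Au_j\|$ and $\Delta^2u_j=(A^2-1)u_j$, we have $N_j(u_j)\lesssim\|u_j\|$.

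In (b), the series converges absolutely in $L^2(\SG)$. Now $\|\Pi_iu_j\|$ is at most $\|u_j\|\leq N_j(u_j)$, and also at most $25^{-i}\|A^2u_j\|\leq25^{j-i}N_j(u_j)$. Therefore
\[
5^{\sigma i/2}\|\Pi_iu\|\leq\sum_j\min\big\{5^{\sigma(i-j)/2},5^{(\sigma-4)(i-j)/2}\big\}\,5^{\sigma j/2}N_j(u_j).
\]
Young's inequality applies because $0<\sigma<4$.\hfill$\square$\medskip

The next lemma supplies the building blocks for the extension.

\begin{lemma}\label{blocks}
(a). The values and the normal derivatives on $V_0$ of a function in $X$ can be prescribed arbitrarily.

(b). If $g\in\dom\Delta^*$ and $Z$ is a level-$n$ cell, then $g^Z\in\dom\Delta^*$ and $\Delta(g^Z)=5^n(\Delta g)^Z$.
\end{lemma}
\textit{Proof.} (a). The function $h-Gg$ lies in $X$ if $h$ is harmonic and $g\in\dom\Delta^*$. By (\ref{normal}), it suffices that $g\mapsto(\int h_ig\,d\mu)_{i=0}^2$ maps $\dom\Delta^*$ onto $\mathbb{C}^3$. If it did not, a nonzero harmonic function would be orthogonal to this dense subspace.

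(b). Let $Z=F_w\SG$. For every $u\in L^2_2$, (F2) gives
\[
\langle\Delta u,g^Z\rangle=(\tfrac53)^n\langle\Delta(u\circ F_w),g\rangle=(\tfrac53)^n\langle u\circ F_w,\Delta^*g\rangle=5^n\langle u,(\Delta^*g)^Z\rangle.
\]
This proves (b), since $\Delta^*\subset\Delta$.\hfill$\square$

\section{The trace theorem}
In this section $b_1<\sigma\leq2$. We treat first the restriction map and then the extension map. Theorems \ref{restr} and \ref{ext} together give Theorem \ref{main}.

\subsection{A restriction theorem}
We begin with a single function in $X$.

\begin{lemma}\label{piece}
For $u\in X$, $j\geq0$ and $n\geq2$,
\[
\|u\|_\infty^2\lesssim3^jN_j(u)^2,\qquad d_n(u)^2\lesssim\min\Big\{1,\Big(\frac2{25}\Big)^{n-j}\Big\}\,3^jN_j(u)^2.
\]
\end{lemma}
\textit{Proof.} All norms on the harmonic functions are equivalent, so (F3) gives $\|v\|_\infty\lesssim\|v\|+\|\Delta v\|$ for $v\in L^2_2$. Apply this to $u\circ F_w$ and to $\Delta(u\circ F_w)$, and add the squares over $|w|=j$. By (F2),
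\begin{equation}\label{sup}
\sum_{|w|=j}\Big(\sup_{F_w\SG}|u|^2+25^{-j}\sup_{F_w\SG}|\Delta u|^2\Big)\lesssim3^jN_j(u)^2.
\end{equation}
This bounds $\|u\|_\infty$. It also settles the case $n\leq j+1$. Indeed, $d_n(u)^2\lesssim\sum_{k=0}^{2^n}|u(k/2^n)|^2$, and a level-$j$ cell then contains at most three of the points $k/2^n$.

Let $n\geq j+2$. Since $P$ fixes harmonic functions, $v-Pv=(P-1)G\Delta v$ for $v\in L^2_2$. Hence $\|v-Pv\|_\infty\lesssim\|\Delta v\|_\infty$, and by (\ref{normal}) the normal derivatives of $v-Pv$ obey the same bound. On a cell $Z\in\Z_l$ with vertex $x$, this reads
\begin{equation}\label{local}
\sup_Z|u-P_Zu|+\Big(\frac35\Big)^l|\partial_Z(u-P_Zu)(x)|\lesssim5^{-l}\sup_Z|\Delta u|.
\end{equation}
We insert (\ref{local}) in Lemma \ref{meaning}, after subtracting the matching condition $\partial_Zu(x)+\partial_{Z'}u(x)=0$ in part (b). The result is
\begin{equation}\label{dn}
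d_n(u)^2\lesssim25^{-n}\sum_{Y\in\Z_{n-2}}\sup_Y|\Delta u|^2.
\end{equation}
A level-$j$ cell contains at most $2^{n-2-j}$ of the cells $Y$, so (\ref{sup}) finishes the proof.\hfill$\square$

\begin{theorem}\label{restr}
Every $u\in L^2_\sigma$ is continuous, and $\|u\|_\infty+\|u|_I\|_{\T_\sigma}\lesssim\|u\|_{L^2_\sigma}$.
\end{theorem}
\textit{Proof.} Write $u=\sum_ju_j$ as in Lemma \ref{LP}(a), and put $c_j=5^{\sigma j/2}N_j(u_j)$. Then $\|c\|_{l^2}\lesssim\|u\|_{L^2_\sigma}$. By Lemma \ref{piece}, $\|u_j\|_\infty\lesssim\rho^{-j/2}c_j$. As $\rho>1$, the series converges uniformly and $\|u\|_{L^2(I)}\leq\|u\|_\infty\lesssim\|c\|_{l^2}$. By the same lemma,
\[
\rho^{n/2}d_n(u)\leq\sum_j\rho^{n/2}d_n(u_j)\lesssim\sum_j\min\Big\{\rho^{(n-j)/2},\Big(\frac{2\rho}{25}\Big)^{(n-j)/2}\Big\}\,c_j.
\]
Since $\rho>1$ and $\frac{2\rho}{25}\leq\frac23$, Young's inequality gives $\sum_n\rho^nd_n(u)^2\lesssim\|c\|_{l^2}^2$.\hfill$\square$

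\subsection{An extension theorem}
The construction is a variant of the one in \cite[Section 4.2]{CLST}. Here the building blocks are taken from $X$, and we estimate the differences of consecutive approximations.

By Lemma \ref{blocks}(a), there is $\psi\in X$ with
\[
\psi|_{V_0}=0,\qquad\partial\psi(q_0)=\partial\psi(q_1)=0,\qquad\partial\psi(q_2)=1.
\]
Let $\eta=5h_0$, the harmonic function with values $0,1,0$ at $0,\frac12,1$. Choose $v\in X$ whose value and normal derivative agree with those of $\eta\circ F_0$ at $q_0$, and vanish at $q_1$ and $q_2$. Then $\varphi=\eta-v^{F_0\SG}$ lies in $X$, by (F4) and Lemma \ref{blocks}(b), and
\[
\varphi|_{V_0}=0,\qquad\partial\varphi(q_0)=0,\qquad\varphi=\eta\ \text{ on }F_1\SG\cup F_2\SG.
\]

\begin{definition}
For $f\in C(I)$, let $\Phi_0=Pf$ and $\Psi_0=0$, and for $n\geq1$ let
\[
\Phi_n=\sum_{Z\in\Z_n}D_{n+1}f(m_Z)\,\varphi^Z,\qquad
\Psi_n=8\sum_{Z\in\Z_n,\ r_Z\neq1}D_{n+1}f(r_Z)\,\psi^Z.
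\]
Put $S_n=\Phi_0+\cdots+\Phi_n$.
\end{definition}

The function $S_n$ interpolates $f$, and $\Psi_n$ repairs its matching conditions.

\begin{lemma}\label{partial}
For $n\geq0$, we have $S_n=f$ at all points $k/2^{n+1}$ of $I$, and $S_n-\Psi_n\in X$.
\end{lemma}
\textit{Proof.} The first assertion follows from this claim: for each $Z\in\Z_n$,
\begin{equation}\label{claim}
S_n=P_Zf\quad\text{on the two cells of $\Z_{n+1}$ contained in $Z$}.
\end{equation}
For $n=0$ the claim and the lemma are trivial. Let $n\geq1$ and $Z\subset Y\in\Z_{n-1}$. By induction, $S_{n-1}=P_Yf$ on $Z$. So on the two cells in question, $S_n$ equals $P_Yf+D_{n+1}f(m_Z)\eta^Z$. This function is harmonic on $Z$. It agrees with $f$ at the endpoints of $Z\cap I$, and at $m_Z$ by Lemma \ref{meaning}(a). Hence it is $P_Zf$, which proves (\ref{claim}).

Each $\varphi^Z$ and each $\psi^Z$ is continuous and satisfies the matching condition at all vertices off $I$. It remains to consider a point $x=k/2^n$ with $0<k<2^n$. By (\ref{claim}) and Lemma \ref{meaning}(b), the two normal derivatives of $S_n$ at $x$ add up to $8(\frac53)^nD_{n+1}f(x)$. By the choice of $\psi$, so do those of $\Psi_n$. Thus $S_n-\Psi_n\in L^2_2$ by (F4). Its Laplacian, computed cell by cell, is a finite linear combination of functions $(\Delta\varphi)^Z$ and $(\Delta\psi)^Z$. These lie in $\dom\Delta^*$ by Lemma \ref{blocks}(b).\hfill$\square$

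\begin{theorem}\label{ext}
For $f\in\T_\sigma$, the functions $S_n$ converge uniformly. Their limit $Ef$ depends linearly on $f$, and satisfies $(Ef)|_I=f$ and $\|Ef\|_{L^2_\sigma}\lesssim\|f\|_{\T_\sigma}$.
\end{theorem}
\textit{Proof.} Write $d_n=d_n(f)$ for $n\geq2$, and $d_1=0$. Since $\rho>1$,
\[
\sum_{n\geq1}\big(\|\Phi_n\|_\infty+\|\Psi_n\|_\infty\big)\lesssim\sum_{n\geq2}d_n\lesssim\|f\|_{\T_\sigma}.
\]
So $S_n$ and $S_n-\Psi_n$ converge uniformly to the same function $Ef$, which is linear in $f$. By Lemma \ref{partial} and continuity, $(Ef)|_I=f$. By telescoping,
\[
Ef=\sum_{n\geq0}u_n,\qquad u_0=Pf,\qquad u_n=\Phi_n-\Psi_n+\Psi_{n-1}\quad(n\geq1),
\]
and $u_n\in X$ by the same lemma. As $\|\cdot\|_{L^2(I)}$ is a norm on the harmonic functions,
\[
N_0(u_0)\lesssim\|Pf\|_{L^2(I)}\leq\|f\|_{L^2(I)}+\sum_{n\geq1}\|\Phi_n\|_\infty\lesssim\|f\|_{\T_\sigma}.
\]

Let $n\geq1$ and $i\in\{0,1,2\}$. By (F2) and Lemma \ref{blocks}(b), we obtain $\Delta^iu_n$ from $u_n$ by replacing each $\varphi^Z$ or $\psi^Z$ of level $l\in\{n-1,n\}$ with $5^{il}(\Delta^i\varphi)^Z$ or $5^{il}(\Delta^i\psi)^Z$. These functions have norms $\lesssim5^{in}3^{-n/2}$, and distinct cells of one level share at most a point. Therefore
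\[
N_n(u_n)\lesssim3^{-n/2}(d_{n+1}+d_n).
\]
Altogether $\sum_n5^{\sigma n}N_n(u_n)^2\lesssim\|f\|^2_{\T_\sigma}$, and Lemma \ref{LP}(b) applies.\hfill$\square$\medskip

The proof of Theorem \ref{main} is complete.

\section{Besov spaces for low orders}
It remains to compare two spaces of functions on $I$. For a dyadic interval $J=[a,b]$ with midpoint $m$, put
\[
s_J=f(b)-f(a),\qquad t_J=2f(m)-f(a)-f(b).
\]
Like \cite{CLST,J}, we use the discrete form of the Besov norm \cite{Kam}. For $\frac12<\alpha<1$, the space $B^{2,2}_\alpha(I)$ consists of the $f\in C(I)$ for which
\begin{equation}\label{kamont}
|f(0)|^2+|f(1)|^2+\sum_{n\geq1}2^{(2\alpha-1)n}\sum_{|J|=2^{-n}}|s_J|^2
\end{equation}
is finite, and (\ref{kamont}) is comparable to the square of the norm.\medskip

\textit{Proof of Theorem \ref{besov}.} The hypothesis says that $1<\rho=2^{2\alpha-1}<1/\lambda$. As $\lambda>\frac12$, we have $\frac12<\alpha<1$. The coefficients of each $Df(n,k)$ add up to $0$, so $d_n(f)^2\lesssim\sum_{|J|=2^{-n}}|s_J|^2$. Hence $B^{2,2}_\alpha(I)\subset\T_\sigma$ continuously.

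Conversely, let $f\in\T_\sigma$ and $|J|=2^{-n}$. Let $J_+$ and $J_-$ be the left and right halves of $J$, with midpoints $m_+$ and $m_-$. Definition \ref{defD} gives
\begin{equation}\label{halves}
s_{J_\pm}=\tfrac12(s_J\pm t_J),\qquad t_{J_\pm}=\tfrac3{10}t_J\pm\tfrac3{50}s_J+2D_{n+2}f(m_\pm).
\end{equation}
With $\kappa=\frac{25}9(\sqrt{73}-8)>0$, we have for all $s,t\in\mathbb{C}$
\begin{align*}
\sum_\pm\Big(\big|\tfrac12(s\pm t)\big|^2+\kappa\big|\tfrac3{10}t\pm\tfrac3{50}s\big|^2\Big)
&=\big(\tfrac12+\tfrac{9\kappa}{1250}\big)|s|^2+\big(\tfrac12+\tfrac{9\kappa}{50}\big)|t|^2\\
&=\lambda\big(|s|^2+\kappa|t|^2\big).
\end{align*}
Put $Q_n(f)=\big(\sum_{|J|=2^{-n}}(|s_J|^2+\kappa|t_J|^2)\big)^{1/2}$. By the triangle inequality in $l^2$,
\[
Q_{n+1}(f)\leq\sqrt\lambda\,Q_n(f)+2\sqrt\kappa\,d_{n+2}(f).
\]
This is an inhomogeneous counterpart of the recursion for harmonic functions in \cite[Proposition 3.2]{CLST}. Iterating it, we get
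\[
\rho^{n/2}Q_n(f)\lesssim(\rho\lambda)^{n/2}Q_0(f)+\sum_{l=1}^n(\rho\lambda)^{(n-l)/2}\rho^{l/2}d_{l+1}(f).
\]
Also $|f(0)|+|f(1)|+Q_0(f)\lesssim\|Ef\|_\infty\lesssim\|f\|_{\T_\sigma}$. Since $\rho\lambda<1$, Young's inequality yields
\begin{equation}\label{Q}
\sum_{n\geq0}\rho^nQ_n(f)^2\lesssim\|f\|^2_{\T_\sigma}.
\end{equation}
So (\ref{kamont}) is $\lesssim\|f\|^2_{\T_\sigma}$. Thus $\T_\sigma=B^{2,2}_\alpha(I)$, and Theorem \ref{main} gives the rest.\hfill$\square$

\section{Related observations}
Orders above $2$ are left open in \cite[Section 5]{CLST}. We show that the same differences serve for a while longer. As in \cite{CQ2}, let $L^2_4=\{u\in L^2_2:\Delta u\in L^2_2\}$ with norm $\|u\|+\|\Delta u\|+\|\Delta^2u\|$, and let $L^2_\sigma=[L^2_2,L^2_4]_{\sigma/2-1}$ for $2<\sigma<4$.

\begin{theorem}
The conclusions of Theorem \ref{main} also hold for $2<\sigma<2+b_2$.
\end{theorem}
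\textit{Proof.} The proof of Lemma \ref{LP}(b) bounds $\|A^{\sigma/2}u\|$ whenever $0<\sigma<4$. By (\ref{powers}) and $X\subset L^2_4$, the space $\dom A^{\sigma/2}$ embeds in $L^2_\sigma$. So the proof of Theorem \ref{ext} applies unchanged.

For the restriction, we must bound the linear map $u\mapsto(Du(n,k))_{n,k}$ from $L^2_\sigma$ to a weighted $l^2$ space. By interpolation with the case $\sigma=2$, we may assume that $\tau=\sigma-2$ lies in $(b_1,b_2)$. Then $g=\Delta u$ satisfies $\|g\|_{L^2_\tau}\lesssim\|u\|_{L^2_\sigma}$, and $g$ is continuous.

Let $p=G1$. By symmetry, $p$ takes a single value $c$ on $V_1\setminus V_0$. The function $p\circ F_1-\frac15p$ is harmonic, with values $c,0,c$ at $q_0,q_1,q_2$. Its value at $\frac12$ and its normal derivative at $0$ give
\[
p(\tfrac14)-\tfrac15c=\tfrac35c,\qquad\big(\tfrac35-\tfrac15\big)\partial p(0)=-2c.
\]
So $p(\frac14)=\frac45c=Pp(\frac14)$ and $\partial p(0)=-5c=\partial Pp(0)$, and likewise at $\frac34$ and $1$.

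Now (\ref{dn}) was derived from the values of $v-Pv$ at $\frac14,\frac34$ and its normal derivatives at $0,1$, where $v=u\circ F_w$. These do not change when a multiple of $p$ is added to $v$. On each cell we may therefore subtract a constant from $g$, and replace the supremum in (\ref{dn}) by the oscillation. With $e_n(g)^2=\sum_{Y\in\Z_n}\sup_Y|g-P_Yg|^2$, we get
\[
d_{n+2}(u)^2\lesssim25^{-n}\sum_{Y\in\Z_n}(\osc_Yg)^2\lesssim25^{-n}\big(Q_n(g)^2+e_n(g)^2\big),
\]
because $s_{Y\cap I}$ and $t_{Y\cap I}$ determine $P_Yg$ up to a constant.

By (\ref{sup}) and (\ref{local}), the seminorm $e_n$ obeys on $X$ the bound stated for $d_n$ in Lemma \ref{piece}. The proof of Theorem \ref{restr} then gives $\sum_n(5^\tau/3)^ne_n(g)^2\lesssim\|g\|^2_{L^2_\tau}$. The same holds for $Q_n(g)$, by (\ref{Q}) and Theorem \ref{restr} at order $\tau$. Since $\rho/25=5^\tau/3$, we conclude that $\sum_n\rho^nd_n(u)^2\lesssim\|u\|^2_{L^2_\sigma}$.\hfill$\square$\medskip

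We do not treat $\sigma\geq2+b_2$. It would be interesting to know whether the argument of Section 3 carries over when $P_Zf$ is replaced by a multiharmonic interpolant, in line with the suggestion made in \cite[Section 5]{CLST}.

\end{document}
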